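# Picard and Brauer groups of moduli of parahoric torsors in all characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Picard group and the Brauer group of the stack of torsors under a parahoric group scheme on a curve, with simply connected, absolutely almost simple generic fibre. There is no restriction on the characteristic or on the ramification. This proves the Damiolini–Hong conjecture together with its wildly ramified case. It also extends the known Brauer group computations from generically split groups over $\mathbb C$ to all characteristics and all twisted forms, including $p$-torsion in characteristic $p$. Following Kapranov and Vasserot, we obtain the line bundles and the gerbes from universal $K_2$-valued classes.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let $X$ be a smooth connected projective curve over $k$, and $K=k(X)$. Write $O_x\subset K_x$ for the completions at $x\in X(k)$.

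Let $\mathcal G$ be a smooth affine $X$-group scheme with connected fibres $\mathcal G_x$. We assume that its generic fibre $G$ is simply connected and absolutely almost simple, and that every $\mathcal G(O_x)$ is parahoric. The stack $M$ of $\mathcal G$-torsors on $X$ is smooth and algebraic [He]. We write $\operatorname{Br}(M)$ for the torsion subgroup of $H^2_{\text{ét}}(M,\mathbb G_m)$.

Choose Iwahori subgroups $I_x\subset\mathcal G(O_x)$. Let $\Delta_x$ index the simple affine roots at $x$. For $i\in\Delta_x$, let $P_i\supsetneq I_x$ be the corresponding minimal parahoric and $m_i$ the dual Kac label (§2.1). Put
$$Y_x=\{i\in\Delta_x: P_i\not\subset\mathcal G(O_x)\},\qquad d_x=\gcd_{i\in Y_x}m_i .$$
Modifying the trivial torsor at $x$ gives curves $C_{x,i}:P_i/I_x=\mathbb P^1\to M$, which are constant for $i\notin Y_x$. If a line bundle $L$ has degree $n_{x,i}$ on $C_{x,i}$, its *central charge* at $x$ is $c_x(L)=\sum_i m_in_{x,i}$.

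Fix a nonempty finite set $S\subset X(k)$ outside which $\mathcal G$ is semisimple, and put
$$\Lambda=\Big\{(n_{x,i})\in\bigoplus_{x\in S}\mathbb Z^{Y_x}\ :\ \sum_i m_in_{x,i}\text{ is independent of }x\Big\}.$$

**Theorem 1.** *Transgression (§3) and taking degrees give isomorphisms*
$$H^2_{\rm Nis}(B\mathcal G,\mathcal K_2)\xrightarrow{\ \tau\ }\operatorname{Pic}(M)\xrightarrow{\ \deg\ }\Lambda .$$
*In particular, the least positive central charge on $M$ is $\operatorname{lcm}_{x\in S}d_x$.*

**Theorem 2.** *There is an isomorphism*
$$\operatorname{Br}(M)\cong\Big(\bigoplus_{x\in S}\mathbb Z/d_x\Big)\Big/\mathbb Z\,(1,\dots,1).$$
*This group is generated by the pullbacks to $M$ of the tame symbols $\partial_x(c_G)\in H^2(B\mathcal G_x,\mathbb G_m)$, where $c_G$ generates $H^2(BG,\mathcal K_2)$. In particular, $\operatorname{Br}(M)=0$ for constant $\mathcal G$ in every characteristic.*

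For example, take $SU_{2r+1}$ for a separable double cover with $s\ge1$ branch points. At those points take the parahorics with reductive quotient $SO_{2r+1}$, and elsewhere take hyperspecial ones. Then $\operatorname{Br}(M)=(\mathbb Z/2)^{s-1}$, also when $p=2$.

### Previous results

*Picard groups.* For constant groups, $\operatorname{Pic}(M)=\Lambda$ is due to Laszlo–Sorger and Sorger over $\mathbb C$ [LS, So], and to Faltings in any characteristic [Fa]. Pappas and Rapoport posed the problem for parahoric group schemes [PR2]. For tamely ramified $G$, Heinloth determined the kernel of the central charge [He], and Zhu showed that $c_x$ is independent of $x$ [Zh].

Damiolini and Hong conjectured that $\operatorname{Pic}(M)=\Lambda$ in characteristic zero. With Gao, they proved it for Iwahori level structures [DH]; see also the survey [Da]. A preprint of Balaji and Pandey [BP, §5] gives this description for tamely split $G$, by reduction to Faltings' theorem.

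*Brauer groups.* Over $\mathbb C$, vanishing is known for constant groups [BH] and for quasi-parabolic bundles [BC]. Pandey [Pa] proved the formula of Theorem 2 for generically split groups over $\mathbb C$, using the analytic topology.

### What is new

To my knowledge, the following are new.

* Theorem 2 in positive characteristic, already for general constant groups.
* Theorem 2 for nonsplit $G$, already over $\mathbb C$.
* Theorem 1 for wildly ramified $G$, and the description of $\operatorname{Pic}(M)$ by $\mathcal K_2$ for nonconstant groups.

I claim no priority for the tame case of $\operatorname{Pic}(M)=\Lambda$. The proofs below use none of the computations just listed.

### Method

Kapranov and Vasserot [KV] identify the determinantal gerbe with the tame symbol of a universal $\mathcal K_2$-valued class on a classifying space. They prove this by a computation on a torus, followed by a rigidity argument based on generation by unipotent elements.

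For general $\mathcal G$, determinants do not give the minimal central charge. The $\mathcal K_2$-class still exists, by Brylinski–Deligne [BD]. We transgress it (§3), compute on a torus (§4), and prove rigidity for line bundles and gerbes (§§5–6).

For constant groups, related constructions of line bundles appear in [Ga2, TZ]. The device of allowing more and more poles in §5 goes back to an argument of Drinfeld in [LS]. Section 6 is a low-degree version of Gaitsgory's contractibility argument [Ga1], also used by Gaitsgory and Lurie.

Throughout, $\pm$ denotes a sign that depends only on conventions.

## 2. Preliminaries

### 2.1. Root data

By theorems of Steinberg and Borel–Springer, $G$ is quasi-split and $H^1(K,G)=1$. Fix a Borel subgroup $TN$. The simple coroots form a Galois-stable basis of $X_*(T)$, so $T$ is a product of Weil restrictions of $\mathbb G_m$. Hence the big cell of $G$ is a principal open subset of an affine space over $K$, and $G(K)$ is Zariski dense.

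Let $Q$ be the Weyl-invariant quadratic form on $X_*(T)$ with value $1$ on short coroots. Let $(\ ,\ )$ be the symmetric bilinear form with $(v,v)=2Q(v)$.

For almost all $x$, the facet of $\mathcal G(O_x)$ lies in the apartment of $T$. Twisting $\mathcal G$ by a torsor glued from suitable elements of $G(K_x)$ arranges this for all $x$. The twist changes neither $M$ nor the stack $B\mathcal G$ of Nisnevich-locally trivial torsors. It replaces the $C_{x,i}$ by translates, which does not change degrees (§2.2). So we assume that every $I_x$ comes from an alcove in this apartment.

Let $T_x\subset T_{K_x}$ be the maximal split subtorus. Let $\alpha_i$ be the simple affine roots, with gradients $a_i\in X^*(T_x)$ and coroots $a_i^\vee$. The labels $m_i$ are the coprime positive integers with $\sum m_ia_i^\vee=0$. Weyl invariance gives $(a_i^\vee,-)=Q(a_i^\vee)a_i$.

Normalize the value group of $K_x$ to be $\mathbb Z$. With a suitable origin, the $\alpha_i$ with $i\neq0$ are the simple relative roots, and $\alpha_0$ is given by the following table. This holds in every residue characteristic [Ti, §§1.15, 4.2], [BT, §4].

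| $G_{K_x}$ | $\alpha_0$ | $m_0$ | $Q(a_0^\vee)$ |
|---|---|---|---|
| split, with highest root $\theta$ | $1-\theta$ | $1$ | $1$ |
| nonsplit, reduced relative roots, highest short root $\theta_s$ | $1/e-\theta_s$ | $1$ | $e$ |
| nonsplit, relative roots of type $BC_r$ | $1/2-2\varepsilon_1$ | $2$ | $1$ |

Here $e\in\{2,3\}$ is the number of absolute roots restricting to $\theta_s$. In all cases the $a_i^\vee$ generate $X_*(T_x)$.

**Lemma 3.**

*(a) The affine function $\sum_i m_iQ(a_i^\vee)\alpha_i$ is the constant $1$.*

*(b) Pairing with the $a_i^\vee$ identifies $X^*(\mathcal G_x)$ with $\{n\in\mathbb Z^{Y_x}:\sum m_in_i=0\}$. The map $n\mapsto\sum m_in_i$ induces*
$$\operatorname{Pic}(\mathcal G_x)=\operatorname{coker}\big(X^*(T_x)\to\mathbb Z^{\Delta_x\setminus Y_x}\big)\cong\mathbb Z/d_x .$$

*Proof.* (a) The gradient is $(\sum m_ia_i^\vee,-)=0$. The value at the origin is $1$ by the table.

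(b) We have $X^*(T_x)=\{n\in\mathbb Z^{\Delta_x}:\sum m_in_i=0\}$. The reductive quotient of $\mathcal G_x$ has simple coroots $a_i^\vee$, $i\notin Y_x$ [Ti, §3.5]. Both claims follow from the standard exact sequence
$$0\to X^*(\mathcal G_x)\to X^*(T_x)\to\mathbb Z^{\Delta_x\setminus Y_x}\to\operatorname{Pic}(\mathcal G_x)\to0 .\qquad\square$$

For $x\notin S$, the set $Y_x$ has one element, and its label is $1$.

### 2.2. Affine Grassmannians

Let $F\supset k$ be a separably closed field and $y\in X(F)$, so that $O_y\cong F[[t]]$. If $y\in X(k)$, the local groups at $y$ are obtained by base change from $k$. Otherwise $\mathcal G$ is split semisimple over $O_y$.

For a finite set $\Sigma\subset X(F)$, let $\mathrm{Gr}_\Sigma$ be the ind-scheme of torsors on $X_F$ trivialized outside $\Sigma$, with base point $o$. Put $G_\Sigma=\prod_{y\in\Sigma}G(K_y)$ and $I=\prod_{y\in\Sigma} I_y$. Then $\mathrm{Gr}_\Sigma(F)=G_\Sigma/\prod\mathcal G(O_y)$.

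We use the following standard facts, which require no tameness; see [BT], [PR1, §8], [Ri].

**(F1)** The group $G_\Sigma$ is generated by the $P_i$. It is the colimit of its parahorics $P\supset I$, because it acts on a simply connected building with an alcove as strict fundamental domain. Each $P/I$ is the set of $F$-points of a split full flag variety, whose Schubert curves are the $P_i/I$ with $P_i\subset P$.

**(F2)** Over $k$, the $I$-orbits pave $\mathrm{Gr}_\Sigma$ by affine spaces. The only zero-dimensional orbit is $o$. The closures of the one-dimensional orbits are the nonconstant $C_{x,i}$. Each orbit is the isomorphic image of an open subset of a Bott–Samelson variety
$$D=P_{i_1}\times^I\cdots\times^IP_{i_s}/I .$$
Since $D$ is proper, a map from a smooth connected variety to $\mathrm{Gr}_\Sigma$ therefore lifts to some $D$ outside a closed subset of codimension at least $2$.

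**(F3)** The Beilinson–Drinfeld Grassmannian $\mathrm{Gr}_{X^r}$ classifies torsors trivialized outside $r$ moving points. It is an increasing union of closed subschemes that are proper over $X^r$ and contain the unit section, and whose closed fibres are unions of $I$-orbits. Properness for $r=1$ is in [Ri]. The general case follows because the convolution Grassmannian surjects onto $\mathrm{Gr}_{X^r}$.

A *line* is a translate $gC_{y,i}:\mathbb P^1_F\to\mathrm{Gr}_\Sigma$ with $g\in G_\Sigma$. The variety $D$ is a tower of $\mathbb P^1$-bundles with sections, and the fibres of these bundles map to lines. Each $gC_{y,i}$ occurs as a fibre of such a bundle, with $C_{y,i}$ as another fibre. So degrees on lines are invariant under translation.

Finally, choose a connected curve $X'$, étale over $X\setminus S$, over which $\mathcal G$ splits. After shrinking $X'$, the nonconstant lines at its points fit, up to translation, into a family
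$$\mathbb P^1\times X'\to\mathrm{Gr}_X.\tag{1}$$

### 2.3. An atlas and a perfect group

**Lemma 4.**

*(a) There is a $K$-morphism $\pi:\mathbb A^m\to G$ with $\pi(0)=1$, which is smooth at $0$ and smooth outside a closed subset of codimension at least $2$.*

*(b) The stack $M$ has a smooth atlas $Z_0=\coprod V$ such that each $V\to M$ factors through some $\mathrm{Gr}_\Sigma$ with $\Sigma\subset X(k)$, and the torsor on $X\times V$ is Nisnevich-locally trivial.*

*Proof* (compare [He, §2]). (a) The span of the spaces $\operatorname{Ad}(g)\operatorname{Lie}N$, $g\in G(K)$, is $G$-stable. Over $\bar K$ it contains all root spaces and their brackets. These span $\operatorname{Lie}G$, because $G$ is simply connected. Since $N$ is an affine space over $K$, multiplying finitely many conjugates of $N$ gives a map $\pi_0$ from an affine space that is smooth at $0$. Take $\pi(a,b)=\pi_0(a)\pi_0(b)$. It is smooth wherever either factor is.

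(b) Any $\mathcal P\in M(k)$ is generically trivial, so it is glued from elements $(g_x)_{x\in\Sigma}$ with $\Sigma\neq\emptyset$. Fix $x\in\Sigma$. The map $\operatorname{Lie}G\otimes_K K_x\to H^1(X,\operatorname{ad}\mathcal P)$ is onto. Choose $v_1,\dots,v_n\in K_x^m$ such that the $d\pi(v_j)$ map to a spanning set.

Replacing $g_x$ by $g_x\pi(\sum z_jv_j)$ gives a map $\mathbb A^n\to M$ that is smooth at $0$. Let $V$ be its smooth locus. The torsor is trivial over $(X\setminus\Sigma)\times V$ and over $\Sigma\times V$. It is smooth and has a point over every residue field, so it has sections Nisnevich-locally. $\square$

**Lemma 5.** *Let $F\supset k$ be separably closed. Let $A\subset F(X)$ be the $K$-algebra of functions whose poles are all $F$-rational points. Then $G(A)$ is perfect.*

*Proof.* Since $G$ is quasi-split and simply connected, $G(E)$ is perfect for every field $E\supset K$ (Steinberg, Tits; see [Gi]). Apply this to the generic point of $G$. We obtain a dense open $\Omega\subset G$ whose inclusion map is a product of commutators in $G(\Omega)$. Thus $\Omega(A)\subset[G(A),G(A)]$. Given $\gamma\in G(A)$, it suffices to find $\delta\in\Omega(A)$ with $\delta\gamma\in\Omega(A)$.

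Spread out $\pi$ and the reduced complement $H=G\setminus\Omega$ over an affine open subset of $X$. The total space of $H$ is generically smooth over the perfect field $k$. Extend scalars to $F$ and remove finitely many rational points, obtaining a curve $U$ with $\gamma\in\mathcal G(U)$. By Lemma 4(a), each of
$$H_1=\pi^{-1}(H),\qquad H_2=\pi^{-1}(H\gamma^{-1})$$
is, outside a closed subset of codimension at least $2$ in $\mathbb A^m\times U$, a smooth hypersurface over $F$ (possibly empty).

Consider the $1$-jets of maps $U\to\mathbb A^m$ whose graph meets one of these exceptional subsets or is tangent to some $H_j$. They have codimension at least $2$ among all $1$-jets. Choose a finite-dimensional space $W\subset\mathcal O(U)$ that generates $1$-jets at every geometric point. The jet evaluation map on $W^m\times U$ is smooth, and $\dim U=1$. So the graph of a general $a\in W^m$ meets each $H_j$ transversally.

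These intersections are finite and étale over $F$, hence consist of rational points. Therefore $\delta=\pi(a)$ has the required property. $\square$

## 3. Transgression

In this section and the next, cohomology is Nisnevich cohomology, and classifying spaces are simplicial schemes.

### 3.1. The universal class

We use the following theorem of Brylinski and Deligne [BD, §1, Theorems 4.7 and 7.2]. Central extensions of $G$ by $\mathcal K_2$ have no nontrivial automorphisms. They are classified by the Weyl- and Galois-invariant integral quadratic forms on $X_*(T)$. In cohomological terms,
$$H^1(BG,\mathcal K_2)=0,\qquad H^2(BG,\mathcal K_2)=\mathbb Zc_G .$$
For a cocharacter $\lambda:\mathbb G_m\to T$ over $K$, we have
$$\lambda^*c_G=Q(\lambda)h^2,\tag{2}$$
where $h\in H^1(B\mathbb G_m,\mathbb G_m)$ is the tautological class.

On smooth $X$-schemes, the Gersten resolution gives the tame symbol sequence
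$$0\to\mathcal K_2\to j_*\mathcal K_2\xrightarrow{\ \partial\ }\bigoplus_x i_{x*}\mathbb G_m\to0,$$
and $R^qj_*\mathcal K_2=0$ for $q>0$. Here $j$ and $i_x$ are the inclusions of the generic and closed fibres. Applied to $B\mathcal G$, this gives an exact sequence
$$0\to\bigoplus_xX^*(\mathcal G_x)\xrightarrow{(\delta_x)}H^2(B\mathcal G,\mathcal K_2)\xrightarrow{\rm lev}\mathbb Z\xrightarrow{(\partial_xc_G)}\bigoplus_xH^2(B\mathcal G_x,\mathbb G_m).\tag{3}$$

For a connected linear algebraic $k$-group $H$, the edge map
$$H^2(BH,\mathbb G_m)\to\operatorname{Pic}(H)\tag{4}$$
is injective. Indeed, Rosenlicht's lemma gives $\mathcal O(H^q)^\times=k^\times\times X^*(H)^q$, and this complex has no cohomology above degree $1$. By Lemma 3(b), it follows that
$$\operatorname{lcm}_{x\in S}d_x\ \text{ lies in the image of lev}.\tag{5}$$

### 3.2. Integration along $X$

The sheaf $\mathcal K_2$ is a homotopy invariant sheaf with transfers [MVW]. Choose a finite map $f:X\to\mathbb P^1$. For a simplicial smooth $k$-scheme $Z_\bullet$, the transfer along $f$ and the projective bundle formula give
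$$H^2(X\times Z_\bullet,\mathcal K_2)\to H^2(\mathbb P^1\times Z_\bullet,\mathcal K_2)=H^2(Z_\bullet,\mathcal K_2)\oplus H^1(Z_\bullet,\mathbb G_m).$$
Let $\int_X$ be the second component. It is natural in $Z_\bullet$. For $\mathcal N\in\operatorname{Pic}X$ and $\beta\in H^1(Z_\bullet,\mathbb G_m)$, the projection formula gives
$$\int_X\mathcal N\times\beta=(\deg\mathcal N)\,\beta.\tag{6}$$

Let $Z_\bullet$ be the Čech nerve of the atlas of Lemma 4. The universal torsor $\mathcal P$ is Nisnevich-locally trivial on $X\times Z_\bullet$. So a class $c\in H^2(B\mathcal G,\mathcal K_2)$ pulls back to a class $c(\mathcal P)$. Define
$$\tau(c)=\int_Xc(\mathcal P)\in H^1(Z_\bullet,\mathbb G_m)=\operatorname{Pic}(M).$$
Suppose that $Z$ is smooth and $Z\to M$ classifies a Nisnevich-locally trivial torsor $\mathcal P'$. Then $\tau(c)|_Z=\int_Xc(\mathcal P')$. To see this, compare both sides on the Čech nerve of $Z\times_MZ_0\to Z$.

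A character $\chi\in X^*(\mathcal G_x)$ defines a line bundle $L_{x,\chi}=\chi_*(\mathcal P|_{x\times M})$. The connecting map of the tame symbol sequence sends a class $\beta$ on $x\times Z_\bullet$ to $\pm\mathcal O(x)\times\beta$. So (6) gives
$$\tau(\delta_x\chi)=L_{x,\chi}^{\pm1}.\tag{7}$$
This bundle has degree $\pm\langle\chi,a_i^\vee\rangle$ on $C_{x,i}$, and degree zero on $C_{y,i}$ for $y\ne x$.

## 4. Restriction to a torus

**Proposition 6.** *For $L\in\operatorname{Pic}(M)$, the charge $c_x(L)$ is independent of $x\in X(k)$. For $L=\tau(c)$ it equals $\pm\operatorname{lev}(c)$.*

*Proof.* Choose a nonzero cocharacter $\lambda:\mathbb G_m\to T$ over $K$. Since $\lambda(O_x^\times)\subset I_x$ for all $x$, it extends to a homomorphism $\mathbb G_m\times X\to\mathcal G$ [BT, §1.7].

For a line bundle $\mathcal N$ on $X$, the group $\mathbb G_m=\operatorname{Aut}\mathcal N$ acts on the fibre of $L$ at $\lambda_*\mathcal N$. The weight is locally constant in $\mathcal N$, so it is a function $\omega(\deg\mathcal N)$. We compute it in two ways.

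*Locally.* Fix $x$ and put $n_i=n_{x,i}$. The group $\mathbb G_m$ acts on $\mathrm{Gr}_x$ through $\lambda$ by changing the trivialization, so the pullback of $L$ is equivariant.

For $w$ in the affine Weyl group, let $\bar w$ be its linear part and $\operatorname{wt}(w)$ the weight at the fixed point $wo$. The line $wC_{x,i}$ joins $wo$ to $ws_io$. Its source has tangent weight $-\langle\bar wa_i,\lambda\rangle$ at the first point. Therefore
$$\operatorname{wt}(ws_i)-\operatorname{wt}(w)=n_i\langle\bar wa_i,\lambda\rangle.$$
Let $v_i$ be the vertex of the alcove opposite the wall $\alpha_i=0$. We claim that
$$\operatorname{wt}(w)-\operatorname{wt}(1)=\sum_in_im_i\,(v_i-wv_i,\lambda).$$
Both sides vanish for $w=1$. Replacing $w$ by $ws_j$ increases the right side by
$$n_jm_j\,\alpha_j(v_j)\,Q(a_j^\vee)\,\langle\bar wa_j,\lambda\rangle.$$
By Lemma 3(a), evaluated at $v_j$, this equals $n_j\langle\bar wa_j,\lambda\rangle$. The claim follows.

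The element $\lambda(t)$, for a uniformizer $t$, acts on the apartment as translation by $\pm\lambda$. The point $\lambda(t)o$ is the torsor $\lambda_*\mathcal O(\pm x)$. Hence
$$\omega(1)-\omega(0)=\pm2Q(\lambda)\,c_x(L).\tag{8}$$
Since $Q(\lambda)>0$, this proves the first assertion.

*Globally.* Let $L=\tau(c)$. By (2) and the tame symbol sequence for $X\times B\mathbb G_m$,
$$\lambda^*c=\operatorname{lev}(c)\,Q(\lambda)\,h^2+\mathcal N_0\times h$$
for some $\mathcal N_0\in\operatorname{Pic}X$. Evaluate this on the line bundle $\mathcal N\boxtimes\mathcal O(1)$ over $X\times\mathbb P^1$. The degree of $L$ on the resulting $\mathbb P^1$ is $\pm\omega(\deg\mathcal N)$. Since $H^2(-,\mathcal K_2)$ vanishes on curves, (6) gives
$$\pm\omega(\deg\mathcal N)=2\operatorname{lev}(c)\,Q(\lambda)\deg\mathcal N+\deg\mathcal N_0 .$$
Comparison with (8) proves the second assertion. $\square$

## 5. Rigidity and the Picard group

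We treat line bundles and $\mu_p$-gerbes together. For $p>0$, let $\nu=\mathbb G_m/\mathbb G_m^p$, an étale sheaf on smooth $k$-schemes. Then $H^1_{\text{ét}}(-,\nu)=H^2_{\rm fppf}(-,\mu_p)$. For every prime $n$, including $n=p$, there is a Kummer sequence
$$0\to\operatorname{Pic}/n\to H^2_{\rm fppf}(-,\mu_n)\to\operatorname{Br}[n]\to0.\tag{9}$$
In particular, classes in $H^2(-,\mu_n)$ have degrees in $\mathbb Z/n$ on $\mathbb P^1$.

Let $\mathcal F$ be $\mathbb G_m$ or $\nu$. Since $k$ is perfect, passing to limits lets us evaluate $\mathcal F$-torsors on smooth varieties over any extension of $k$. We need two facts.

**(R1)** If $D$ is a split flag variety or a Bott–Samelson variety over a separably closed field $F$, then $H^0(D,\mathcal F)=\mathcal F(F)$ and $H^2(D,\mu_n)=\operatorname{Pic}(D)/n$.

Indeed, $\operatorname{Pic}D$ is torsion free. Also $\operatorname{Br}D=\operatorname{Br}F=0$, because $D$ is smooth, projective and rational [CS].

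**(R2)** On a smooth variety, sections of an $\mathcal F$-torsor are determined by their generic values, and they extend across closed subsets of codimension at least $2$.

For $\nu$, the first assertion follows from the embedding $d\log:\nu\hookrightarrow\Omega^1$. The second follows because removing such a subset changes neither the units nor the Picard group.

**Proposition 7.** *An $\mathcal F$-torsor $\mathcal L$ on $M$ that has degree zero on $C_{x,i}$ for all $x\in X(k)$ and all $i$ is trivial.*

*Proof.* Fix a section $s_0$ of $\mathcal L$ at the trivial torsor in $M(k)$. Let $F\supset k$ be separably closed. Put $\mathrm{Gr}(F)=\bigcup_\Sigma\mathrm{Gr}_\Sigma(F)$, the union over all finite $\Sigma\subset X(F)$.

The torsor $\mathcal L$ has degree zero on every line. For $y\in X(k)$ this is translation invariance. For other $y$ it follows from the family (1).

*Step 1: flat sections.* Call an assignment $\xi\mapsto s(\xi)\in\mathcal L(\xi)$ on $\mathrm{Gr}(F)$ *flat* if on each line it is given by a global section over $\mathbb P^1_F$. Any two points are joined by a chain of lines. So by (R1), a flat section is determined by its value at $o$. We construct one with $s(o)=s_0$. By uniqueness, it suffices to do this on each $\mathrm{Gr}_\Sigma(F)$.

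Consider pairs $(g,v)$ with $g\in G_\Sigma$ and $v\in\mathcal L(go)$. Let $P\supset I$ be a parahoric. Pull $\mathcal L$ back to the flag variety $P/I$ along $uI\mapsto guo$. It has degree zero on the Schubert curves, so it is trivial by (R1). It therefore has a unique section $\sigma$ with $\sigma(I)=v$. Put
$$(g,v)\cdot u=(gu,\sigma(uI)),\qquad u\in P.$$
This is a right action of $P$, compatible with inclusions of parahorics. By (F1), these actions extend to an action of $G_\Sigma$.

Define $s(go)$ by $(1,s_0)\cdot g=(g,s(go))$. This depends only on $go$, because the map $P/I\to\mathrm{Gr}_\Sigma$ is constant for $P=\prod\mathcal G(O_y)$. It is flat by construction.

*Step 2: invariance.* The group $G(A)$ of Lemma 5 acts on $\mathrm{Gr}(F)$ by changing the trivialization. It preserves lines and acts on the pullback of $\mathcal L$. Flat sections form an $\mathcal F(F)$-torsor, so $G(A)$ acts on them through a homomorphism $G(A)\to\mathcal F(F)$. By Lemma 5 this homomorphism is trivial. Thus $s$ is $G(A)$-invariant.

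*Step 3: regularity.* Let $D$ be a Bott–Samelson variety over $k$. The fibres in its tower of $\mathbb P^1$-bundles form a basis dual to a basis of $\operatorname{Pic}D$. So $\mathcal L|_D$ is trivial by (R1). Its section with value $s_0$ at the base point agrees with $s$ on $D(F)$ for every $F$, because $D(F)$ is connected by chains of these fibres.

Let $V$ be a component of the atlas of Lemma 4. By (F2), the map $V\to\mathrm{Gr}_\Sigma$ lifts to some $D$ outside codimension $2$. Pull back the section on $D$ and extend it using (R2). We obtain a section $s_V$ of $\mathcal L|_V$ that agrees with $s$ at every $F$-point lying over the generic point of $V$.

*Step 4: descent.* Let $V,V'$ be two components of the atlas. Let $F$ be a separable closure of the function field of a component of the smooth scheme $V\times_MV'$. The two resulting points of $\mathrm{Gr}(F)$ differ by the element of $\mathcal G((X\setminus\Sigma)_F)\subset G(A)$ given by the tautological isomorphism of torsors. Here $\Sigma\subset X(k)$ is finite.

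By Step 2 and (R2), the pullbacks of $s_V$ and $s_{V'}$ agree. Hence the $s_V$ descend to a section of $\mathcal L$ on $M$. $\square$

**Proof of Theorem 1.** By Proposition 6, the degree map takes values in $\Lambda$.

Suppose that $\deg L=0$. Then $L$ has central charge zero at every point, so it also has degree zero on $C_{x,i}$ for $x\notin S$. Proposition 7 shows that $L$ is trivial. Thus $\deg$ is injective.

By Lemma 3(b), the central charge gives an exact sequence
$$0\to\bigoplus_xX^*(\mathcal G_x)\to\Lambda\to(\operatorname{lcm}_xd_x)\mathbb Z\to0 .$$
Compare it with (3). By (7), $\deg\circ\,\tau$ is an isomorphism on the left-hand terms. By Proposition 6 and (5), it maps the image of lev isomorphically onto $(\operatorname{lcm}_xd_x)\mathbb Z$. So $\deg\circ\,\tau$ is bijective. Since $\deg$ is injective, both maps are bijective. $\square$

## 6. Rigidity for gerbes of order prime to $p$

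**Proposition 8.** *Let $\ell\neq p$ be prime. A class in $H^2(M,\mu_\ell)$ that has degree zero on $C_{x,i}$ for all $x\in X(k)$ and all $i$ is zero.*

*Proof.* Let $\mathfrak B$ be a gerbe representing the class. Fix an object $b_0$ of $\mathfrak B$ at the trivial torsor.

*Step 1: a canonical trivialization on the Grassmannian.* Let $q$ be the projection to $X^r$ of one of the proper subschemes in (F3). By (F2), its closed fibres are connected and have $H^1(-,\mu_\ell)=0$, and their $H^2(-,\mu_\ell)$ is detected on lines.

Proper base change gives $q_*\mu_\ell=\mu_\ell$ and $R^1q_*\mu_\ell=0$. It also shows that $\mathfrak B$ has zero image in $H^0(X^r,R^2q_*\mu_\ell)$. So its class comes from $X^r$. This class vanishes, as one sees on the unit section.

Moreover, after any base change $Z\to X^r$, pullback from $Z$ is an equivalence on $\mu_\ell$-torsors. Hence $\mathfrak B$ has an object $b$ over $\mathrm{Gr}_{X^r}$ identified with $b_0$ along the unit section. This object is unique up to unique isomorphism, also after base change. By uniqueness, these objects are compatible with adding and permuting points.

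*Step 2: a central extension.* Let $Z$ be a $k$-scheme of finite type. Consider a torsor on $X\times Z$ trivialized outside a relative effective Cartier divisor, and call this datum $\xi$. The divisor becomes a sum of sections after a finite flat cover of $Z$. By Step 1 and flat descent, we obtain an object $b(\xi)$ of $\mathfrak B$ over $Z$. It is natural in $Z$ and unchanged when the divisor is enlarged.

Let $\operatorname{Rat}(Z)$ be the group of sections of $\mathcal G$ defined outside some such divisor. An element $\gamma\in\operatorname{Rat}(Z)$ acts on the relevant Grassmannians over $Z$, preserving the map to $M$. So $\gamma^*b$ differs from $b$ by a $\mu_\ell$-torsor $E_\gamma$ on $Z$. Thus we have natural isomorphisms
$$b(\gamma\xi)\cong E_\gamma\otimes b(\xi),\qquad E_{\gamma\gamma'}\cong E_\gamma\otimes E_{\gamma'},$$
satisfying associativity.

It suffices to find a natural multiplicative section $\sigma(\gamma)$ of $E_\gamma$. Indeed, $b$ is defined on the atlas $Z_0$ of Lemma 4. On each $V\times_MV'$, the two trivializations differ by an element of $\operatorname{Rat}(V\times_MV')$, and these elements form a cocycle. Such a section $\sigma$ therefore gives a descent datum for $b$.

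*Step 3: a section over the big cell.* Identify the big cell $\Omega$ with $\{\varphi\ne0\}\subset\mathbb P^d_K$. We may take $\varphi$ homogeneous and divisible by the zeroth coordinate, and we may assume that $1\in\Omega$ is $(1:0:\dots:0)$. Fix a point $\infty\in X(k)$ and put
$$V_m=\{f\in H^0(X,\mathcal O(m\infty))^{d+1}:\ \varphi(f)\ne0\text{ in }K\}.$$
This is open in an affine space over $k$ and contains $e=(1,0,\dots,0)$. For large $m$, evaluation at two general points of $X$ shows that its complement has codimension at least $2$. So $V_m$ is connected and $H^1(V_m,\mu_\ell)=0$.

The tautological element $\gamma_m\in\operatorname{Rat}(V_m)$ therefore has a unique section $\sigma_m$ of $E_{\gamma_m}$ with $\sigma_m(e)=1$. These sections are compatible with the multiplication maps
$$V_m\times\big(H^0(X,\mathcal O(m'\infty))\setminus0\big)\to V_{m+m'},$$
because the source is connected and contains $(e,1)$.

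Suppose that $\gamma\in\operatorname{Rat}(Z)$ sends the generic point of every fibre $X\times z$ into $\Omega$. Clearing denominators represents $\gamma$, Zariski-locally on $Z$, by a map $f:Z\to V_m$. Two representatives satisfy $f_0'f=f_0f'$. Hence $\sigma(\gamma)=f^*\sigma_m$ is well defined and natural.

We have $\sigma(\gamma\gamma')=\sigma(\gamma)\sigma(\gamma')$ whenever all three terms are defined. Indeed, the universal case is an open subset of $V_m\times V_m$, which is connected and contains $(e,e)$.

*Step 4: extension to all of $\operatorname{Rat}$.* Let $\gamma\in\operatorname{Rat}(Z)$. Since $G(K)$ is dense, locally on $Z$ there is $\delta\in\Omega(K)$ such that $\sigma(\delta\gamma)$ is defined. Put
$$\sigma(\gamma)=\sigma(\delta)^{-1}\sigma(\delta\gamma).$$
Equalities between sections of $\mu_\ell$-torsors can be checked at $k$-points of $Z$. There the expression is unchanged when $\delta$ is replaced by $\epsilon\delta$ for general $\epsilon\in G(K)$. So it is independent of $\delta$. For general $\delta$ we also have
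$$\sigma(\gamma\gamma')=\big(\sigma(\delta)^{-1}\sigma(\delta\gamma)\big)\big(\sigma(\delta\gamma)^{-1}\sigma(\delta\gamma\gamma')\big)=\sigma(\gamma)\sigma(\gamma').$$
This is the required section. $\square$

## 7. The Brauer group

Let $\mathcal I\to\mathcal G$ be the parahoric group scheme that equals $\mathcal G$ outside $S$ and has $\mathcal I(O_x)=I_x$ for $x\in S$. Let $M_{\mathcal I}$ be its stack of torsors. All the integers $d_x$ for $\mathcal I$ equal $1$.

**Proposition 9.** $\operatorname{Br}(M_{\mathcal I})=0$.

*Proof.* In this proof all notation refers to $\mathcal I$. Let $n$ be any prime and $\beta\in H^2(M_{\mathcal I},\mu_n)$. By (9), we must show that $\beta$ comes from a line bundle. Its degrees define charges $c_x(\beta)\in\mathbb Z/n$. We first show that these are independent of $x$.

Let $\bar X'$ be the smooth completion of $X'$. By (F3), the family (1) extends to a morphism $W\to\mathrm{Gr}_X$, where $W$ is obtained from $\mathbb P^1\times\bar X'$ by blowing up points. Since $\operatorname{Br}W=0$, the class $\beta|_W$ comes from $\operatorname{Pic}W$. So it has the same degree $e(\beta)$ on all fibres of $W\to\bar X'$, counted with multiplicities. For a line bundle $L$, a general fibre shows that $e(L)$ is the central charge of $L$.

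Fix $x\in X(k)$. By Theorem 1, there is a line bundle $L$ whose degrees at $x$ reduce to those of $\beta$. Then $\beta-c_1(L)$ vanishes on every Bott–Samelson variety at $x$, by (R1). By (F2), it has degree zero on every $\mathbb P^1\to\mathrm{Gr}_x$. In particular, it has degree zero on each component of a fibre of $W$ above $x$. Therefore, in $\mathbb Z/n$,
$$c_x(\beta)=c_x(L)=e(L)=e(\beta),$$
which is independent of $x$.

Since all $d_x=1$, the degree vector of $\beta$ on $S$ now lifts to $\Lambda$. By Theorem 1, we can subtract the class of a line bundle and assume that this vector is zero. Then all charges vanish, so the degrees outside $S$ vanish too. Proposition 7 (for $n=p$) or Proposition 8 (for $n\ne p$) gives $\beta=0$. $\square$

**Proof of Theorem 2.** The map $\rho:M_{\mathcal I}\to M$ is the bundle of full flag varieties associated with the universal $\prod_{x\in S}\mathcal G_x$-torsor. So $\rho_*\mathbb G_m=\mathbb G_m$, and $R^1\rho_*\mathbb G_m$ is the constant sheaf $\bigoplus_x\mathbb Z^{\Delta_x\setminus Y_x}$. The Leray spectral sequence gives an exact sequence
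$$\operatorname{Pic}(M_{\mathcal I})\to\bigoplus_{x\in S}\mathbb Z^{\Delta_x\setminus Y_x}\to H^2(M,\mathbb G_m)\to H^2(M_{\mathcal I},\mathbb G_m).$$
The first map takes degrees, and Theorem 1 describes its source. By Lemma 3(b), dividing by the images of the bundles of charge zero leaves $\bigoplus_x\mathbb Z/d_x$. A bundle of charge one maps to $(1,\dots,1)$.

The cokernel is therefore the finite group in the statement. It injects into $\operatorname{Br}(M)$, and by Proposition 9 it is all of $\operatorname{Br}(M)$.

It remains to identify the generators. Apply Theorem 1 and (3) to the group scheme that is $\mathcal G$ at $x$ and $\mathcal I$ elsewhere. This shows that $\partial_xc_G$ has order exactly $d_x$. The same holds in étale cohomology, since the edge map (4) detects the class.

By (4), the class vanishes on $BH_x$ for a Borel subgroup $H_x\subset\mathcal G_x$, because $\operatorname{Pic}(H_x)=0$. The Leray sequence for $BH_x\to B\mathcal G_x$ identifies the kernel of this restriction with $\mathbb Z/d_x$. So $\partial_xc_G$ generates that kernel. Since $\rho$ is the pullback of the product of these maps, the pullback of $\partial_xc_G$ generates the image of the summand $\mathbb Z/d_x$ in $\operatorname{Br}(M)$. $\square$
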